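\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amsthm}

\newcommand{\KT}{\mathrm{KT}^{4}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}

\title{A short solution of the almost K\"ahler Kodaira-Spencer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Holt and Zhang that, on the Kodaira-Thurston manifold, the Hodge number $h^{0,1}$ can depend on the almost K\"ahler metric. It uses one integration by parts and Fourier series on a $2$-torus.
\end{abstract}

\section{Introduction}

The basic objects of Hodge theory make sense on any compact almost complex manifold $(M,J)$. On $(p,q)$-forms, let $\bar\partial$ be the $(p,q+1)$-component of $d$. A Hermitian metric provides an $L^2$ adjoint $\bar\partial^*$ and an elliptic operator $\Delta_{\bar\partial}=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$, whose kernel on $(p,q)$-forms is
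$$\mathcal H^{p,q}=\ker\bar\partial\cap\ker\bar\partial^*.$$
Its dimension is the Hodge number $h^{p,q}$. For integrable $J$ this is the dimension of a Dolbeault cohomology group, and the metric plays no role. Problem 20 of Hirzebruch's list \cite{Hir} concerns the general case.

\begin{q}[Kodaira-Spencer]\label{KS}
Are the numbers $h^{p,q}$ determined by the almost complex structure alone?
\end{q}

They are when $q=0$ and, by Serre duality, when $2q=\dim M$ (see \cite{CZ}). Holt and Zhang \cite{HZ} showed that $h^{0,1}$ is not. They then asked what happens if only almost K\"ahler metrics are allowed, {\it i.e.} those with closed fundamental form, and settled this in \cite{HZ2} with the following result.

\begin{thm}[Holt-Zhang]\label{main}
The Kodaira-Thurston manifold carries almost complex structures which admit two compatible almost K\"ahler metrics with different values of $h^{0,1}$.
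\end{thm}

The proof in \cite{HZ2} decomposes functions on the manifold by the Weil-Brezin transform. The functions independent of the central Heisenberg coordinate $z$ lead to an easy count of lattice points. The difficulty lies in the others, which lead to infinitely many ODE systems. These are excluded by an analysis of the Stokes phenomenon from \cite{HZ}, together with the transcendence of $\pi$. The method is surveyed in \cite{Zh}, and harmonic analysis of this kind is developed further in \cite{Ho, HP}.

In this paper we remove the difficult case by tilting the almost complex structure: in its definition we replace $\partial_t$ by $\partial_t+\alpha\partial_z$, with $\alpha$ irrational. An integration by parts shows that harmonic $(0,1)$-forms are constant along this vector field. Its orbits are dense in the $(t,z)$-tori, so only the lattice point count is left. This gives the exact value of $h^{0,1}$ for every metric in the family, with no non-abelian harmonic analysis, ODE theory or transcendence.

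The new ingredient is the tilt, used in combination with this invariance. For $\alpha=0$, the structures, the metrics, the equations and the lattice point count are all due to Holt and Zhang, and independence of $t$ appears in \cite{HZ, HZ2} as an outcome of solving the equations mode by mode. The integration by parts is the standard one for an operator $\partial_t+D$ on $S^1\times Y$ with $D$ self-adjoint, familiar from index theory and gauge theory.

Finally, in Section \ref{untilted} we recover the values of $h^{0,1}$ found in \cite{HZ2} for the untilted structures as well. That section is not used in the proof of Theorem \ref{main}.

\section{Preliminary definitions}\label{KTdef}

The Kodaira-Thurston manifold $\KT$ is the compact quotient of $\mathbb R^4$ by the identifications
\begin{equation}\label{quot}
(t,x,y,z)\sim(t+t_0,\ x+x_0,\ y+y_0,\ z+z_0+x_0y),\qquad t_0,x_0,y_0,z_0\in\mathbb Z.
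\end{equation}
Fix real numbers $\alpha$ and $b\neq0$. The $1$-forms $dt$, $dx$, $dy$ and $\theta=dz-x\,dy-\alpha\,dt$ descend to a coframe on $\KT$, with dual frame
$$e_1=\partial_t+\alpha\partial_z,\qquad e_2=\partial_x,\qquad e_3=\partial_y+x\partial_z,\qquad e_4=\partial_z.$$
Note that $e_1$ commutes with every $e_j$. Let $J^\alpha_b$ be the almost complex structure whose $(1,0)$-forms are spanned by
$$\phi^1=dt+i\,dx,\qquad \phi^2=dy-ib\,\theta.$$
The dual $(1,0)$-vector fields are
$$V_1=\frac12\left(e_1-ie_2\right),\qquad V_2=\frac12\left(e_3+\frac ib e_4\right).$$

For $\rho>0$, take the Hermitian metric in which $\phi^1,\sqrt\rho\,\phi^2$ is a unitary coframe. Its fundamental form
$$\omega_\rho=i\left(\phi^1\wedge\bar\phi^1+\rho\,\phi^2\wedge\bar\phi^2\right)=2\,dt\wedge dx+2\rho b\,(dz-\alpha\,dt)\wedge dy$$
has constant coefficients and is therefore closed. Thus each $\omega_\rho$ gives an almost K\"ahler metric compatible with $J^\alpha_b$.

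The volume form is a constant multiple of $dt\,dx\,dy\,dz$. We write $\langle\cdot,\cdot\rangle$ for the Hermitian $L^2$ product of functions on $\KT$, or of pairs of functions, with respect to the latter measure. The $e_j$ are divergence free, so the formal adjoints are
\begin{equation}\label{adj}
e_j^*=-e_j,\qquad V_j^*=-\bar V_j.
\end{equation}

\section{Constructing equations}

Consider a $(0,1)$-form $s=f\bar\phi^1+g\bar\phi^2$, where $f,g\in C^\infty(\KT)$. We have $d\bar\phi^1=0$ and $d\bar\phi^2=-ib\,dx\wedge dy$. The $(0,1)$-parts of $dx$ and $dy$ are $\frac i2\bar\phi^1$ and $\frac12\bar\phi^2$, and hence
$$\bar\partial s=\left(-\bar V_2f+\bar V_1g+\frac b4g\right)\bar\phi^1\wedge\bar\phi^2.$$
Next, $\bar\partial^*s=0$ says that $s$ is orthogonal to $\bar\partial w=(\bar V_1w)\bar\phi^1+(\bar V_2w)\bar\phi^2$ for every smooth function $w$. By \eqref{adj} this reads
$$0=\langle f,\bar V_1w\rangle+\rho^{-1}\langle g,\bar V_2w\rangle=-\langle V_1f+\rho^{-1}V_2g,\,w\rangle.$$
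Therefore $s\in\mathcal H^{0,1}$ if and only if
\begin{equation}\label{sys}
\rho V_1f+V_2g=0,\qquad -\bar V_2f+\bar V_1g+\frac b4g=0.
\end{equation}

\section{Integration by parts on $\KT$}

The next proposition is the key step.

\begin{prop}\label{key}
Every smooth solution of \eqref{sys} satisfies $e_1f=e_1g=0$. If $\alpha$ is irrational, then $f$ and $g$ depend only on $x$ and $y$.
\end{prop}

\begin{proof}
Put $u=(f,g)^T$. Collecting the $e_1$-derivatives on one side turns \eqref{sys} into
\begin{equation}\label{L}
\begin{pmatrix}\rho\,e_1f\\ e_1g\end{pmatrix}=Lu,\qquad
L=\begin{pmatrix} i\rho\,e_2 & -2V_2\\ 2\bar V_2 & -ie_2-\frac b2\end{pmatrix}.
\end{equation}
The operator $L$ commutes with $e_1$, and $L^*=L$ by \eqref{adj}. So the real number $N=\rho\|e_1f\|^2+\|e_1g\|^2$ satisfies
$$N=\langle Lu,e_1u\rangle=\langle u,e_1Lu\rangle=-\langle e_1u,Lu\rangle=-N,$$
which proves $e_1u=0$.

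Flowing along $e_1$ for unit time and using \eqref{quot}, we obtain
$$u(t,x,y,z)=u(t+1,x,y,z+\alpha)=u(t,x,y,z+\alpha).$$
Thus $u$ has both $1$ and $\alpha$ as periods in $z$. For irrational $\alpha$ the group $\mathbb Z+\alpha\mathbb Z$ is dense in $\mathbb R$, so $u$ is independent of $z$. Then $\partial_tu=e_1u=0$ as well.
\end{proof}

\section{Solving the system of PDEs}

\subsection{Solving on the $2$-torus}

\begin{prop}\label{count}
The space of solutions of \eqref{sys} which depend only on $x$ and $y$ has dimension
\begin{equation}\label{lattice}
\#\left\{(l,m)\in\mathbb Z^2\ \middle|\ m^2=\rho\,l\left(\frac b{4\pi}-l\right)\right\}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{quot} such functions are $\mathbb Z^2$-periodic, so we can expand $f=\sum f_{l,m}e^{2\pi i(lx+my)}$, and likewise $g$. On $e^{2\pi i(lx+my)}$ the operators $V_1$ and $\bar V_1$ act as $\pi l$ and $-\pi l$, while $V_2$ and $\bar V_2$ both act as $\pi im$. Hence \eqref{sys} is equivalent to
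$$\begin{pmatrix}\rho l& im\\ -im&\frac b{4\pi}-l\end{pmatrix}\begin{pmatrix}f_{l,m}\\ g_{l,m}\end{pmatrix}=0\qquad\text{for all }l,m\in\mathbb Z.$$
This matrix is non-zero, because $b\ne0$. Its kernel therefore has dimension one if the determinant $\rho l(\frac b{4\pi}-l)-m^2$ vanishes, which happens for finitely many $(l,m)$, and is trivial otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\alpha$ be irrational. By Propositions \ref{key} and \ref{count}, the Hodge number $h^{0,1}$ of $(J^\alpha_b,\omega_\rho)$ equals \eqref{lattice}. Choose $b=8\pi$. The equation $m^2=\rho\,l(2-l)$ forces $l\in\{0,1,2\}$, so its integer solutions are $(0,0)$, $(2,0)$ and, when $\sqrt\rho$ is an integer, $(1,\pm\sqrt\rho)$. For the fixed almost complex structure $J^\alpha_{8\pi}$, the almost K\"ahler metrics $\omega_\rho$ thus have
\begin{equation}\label{values}
h^{0,1}=\begin{cases}4&\sqrt\rho\in\mathbb Z,\\ 2&\sqrt\rho\notin\mathbb Z.\end{cases}
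\end{equation}
Comparing $\rho=1$ with $\rho=2$ proves Theorem \ref{main}. \qed

\medskip

The jump can be made as large as we like. For $b=8\pi\cdot5^k$ with $k\in\mathbb N$, any irrational $\rho$ gives $h^{0,1}=2$. On the other hand, for $\rho=1$ we are counting the solutions of $(l-5^k)^2+m^2=5^{2k}$, as in \cite{HZ}, and Jacobi's two-square theorem gives $h^{0,1}=4(2k+1)$.

\subsection{A complement on the $\alpha=0$ case}\label{untilted}

The structure $J_{a,b}$ of \cite{HZ, HZ2} has $\phi^2=dy-ib\left(dz-(x-\frac ab)dy\right)$. Together with its metrics, it is the pullback of $J^0_b$ by the diffeomorphism $x\mapsto x-\frac ab$ of $\KT$. It is shown in \cite{HZ2} that \eqref{values} holds for $J_{a,8\pi}$ when $\sqrt\rho\in\mathbb Q$. This too follows from Proposition \ref{key} without ODE theory, if we add Dirac's ladder argument for the harmonic oscillator. For related computations see \cite{AB}, on Dirac spectra of Heisenberg manifolds, and \cite{HP}, where a similar change of unknowns is made. The closing appeal to transcendence is that of Holt and Zhang.

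\begin{prop}
Let $\alpha=0$, and let $\rho$ and $\beta=\frac b{4\pi}$ be algebraic numbers. Then $h^{0,1}$ is again given by \eqref{lattice}.
\end{prop}

\begin{proof}
Let $u$ solve \eqref{sys}. By Proposition \ref{key} and \eqref{L} we have $\partial_tu=0$ and $Lu=0$. By Proposition \ref{count} it suffices to show that $u$ is independent of $z$. If it is not, then for some integer $n\ne0$ the Fourier component
$$(f,g)^T=\int_0^1u(t,x,y,z+\tau)e^{-2\pi in\tau}\,d\tau$$
is non-zero. It lies in $\ker L$, as $L$ commutes with translations in $z$.

We work in the space of smooth functions on $\KT$ on which $e_4$ acts as $2\pi in$. This space contains $f$ and $g$ and is preserved by each $e_j$. On it, $2V_2=e_3-\nu$ and $2\bar V_2=e_3+\nu$, where $\nu=2\pi n/b$. Set
$$r=\sqrt\rho,\qquad\kappa=\frac{rb}4,\qquad P=e_3+ire_2+\kappa,\qquad p=g+rf,\qquad q=g-rf,$$
so that $P^*=-e_3+ire_2+\kappa$. The first row of $L(f,g)^T=0$, plus or minus $r$ times the second, gives
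$$Pq=(\nu-\kappa)p,\qquad P^*p=-(\nu+\kappa)q.$$
Since $(p,q)\neq0$, the number $\kappa^2-\nu^2$ is an eigenvalue of $P^*P$ or of $PP^*$.

From $[e_2,e_3]=e_4$ we get $PP^*-P^*P=c$, where $c=4\pi rn$. Let $A$ be whichever of $P,P^*$ satisfies $AA^*=A^*A+|c|$. If $A^*Aw=\lambda w$ with $w\ne0$, then $\lambda\|w\|^2=\|Aw\|^2$. So $\lambda\ge0$, and if $\lambda>0$ then $Aw$ is a non-zero eigenfunction with eigenvalue $\lambda-|c|$. This descent must end at $0$. Hence all eigenvalues of $A^*A$, and so of $AA^*$, lie in $c\,\mathbb Z$.

It follows that $\kappa^2-\nu^2=jc$ for some $j\in\mathbb Z$, that is,
$$\rho\beta^2\,\pi^2-4jn\sqrt\rho\,\pi-\frac{n^2}{4\beta^2}=0.$$
This contradicts Lindemann's theorem that $\pi$ is transcendental.
\end{proof}

\end{document}
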